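\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cliquefull}{\textsf{Congested Clique}\xspace}
\newcommand{\fclique}{\textsf{Faulty Clique}\xspace}

\title{Counting Survivors in a Faulty Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Censor-Hillel and Soto
that layered circuits with good locality can be computed in the \cliquefull
with logarithmic overhead, even if all but a $1/c$ fraction of the nodes crash.

The core of the original proof is a procedure for reassigning the work of
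crashed nodes. We replace it by one rule, of a kind that is classical in
fault-tolerant parallel computing: when $m$ tasks remain, node $u$ takes the
task of rank $u \bmod m$. The nodes that never crash occupy at least $m/(2c)$
residue classes, so $O(c\log n)$ repetitions complete all tasks.

We also show that the theorem holds when nodes may crash in the middle of a
round. This takes one union bound, which also gives a short proof of the task
completion theorem of Fischer and Gelles.
\end{abstract}

\tableofcontents

\section{Introduction}
When a node of a distributed system crashes, the system loses both the data
that the node held and the work that it was about to do. Censor-Hillel and
Soto~\cite{CS25} study these losses in the \cliquefull~\cite{LPPP05}, a
synchronous network of $n$ nodes with an $O(\log n)$-bit link between any two of
them. Their $c$-\fclique model lets an adversary crash all but $n/c$ of the
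nodes. Their main theorem says that a layered circuit with good locality can
still be computed at a logarithmic overhead. From it they deduce, for example,
that semi-ring matrix multiplication takes $O(n^{1/3}\log n)$ rounds in this
model for every constant $c$.

\paragraph{Some background.}
Lost data is the easier problem: intermediate values are encoded and spread
over the network. The effort in~\cite{CS25} goes into lost work, since the
substitute for a crashed node may crash as well. Their algorithm repeatedly
redistributes the unfinished tasks among the live nodes, in one of two ways,
according to whether the tasks outnumber these nodes. If they do not, the tasks
are grouped into batches and each batch is given to a team. The analysis then
branches on whether the adversary spends half of its remaining budget, treats
the case of a single batch separately, and ends with a chain of estimates in
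the team size, the number of leftover nodes, and the numbers of old and new
crashes. This suggests the following question:

\begin{center}
\emph{Is it necessary to keep track of the crashes?}
\end{center}

We show that it is not. The number of crashed nodes appears neither in our
algorithm nor in its analysis, beyond the promise that $n/c$ nodes survive.

\subsection{Our Contribution}
We reprove the main theorem of~\cite{CS25}, in the same model and with the same
bounds, including the dependence on $c$. Informally, each layer of the circuit
is divided into $n$ \emph{parts}. A part consists of $O(n^\zeta)$ \emph{pieces}
of $n$ gates, and it depends on $O(n^\xi)$ pieces of other parts (see
Section~\ref{sec:prelim} for the definitions).

\begin{restatable}[Layered circuits in the \fclique]{theorem}{ThmMain}
\label{thm:main}
Fix a constant $c\ge 1$. Suppose that a layered circuit $\mathcal C$ over
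$b\log n$-bit symbols has depth $n^\delta$ and an $n^\varphi$-parallel
partition with computation locality $n^\zeta$, communication locality $n^\xi$,
and $O(n^{1+\mu})$ outputs per part. Put
$\eta=\max\{\zeta-\varphi,\xi-\varphi\}$. Then a deterministic $c$-\fclique
algorithm computes $\mathcal C$ using $O(1)$ quiet rounds and
\[
O\bigl(c^2(n^{\delta+\varphi+\eta}+n^\mu)\log n\bigr)
\]
further rounds, with decodability complexity $O(n^\mu)$.
\end{restatable}

The whole proof is in Section~\ref{sec:main}. The only outside fact that it
uses is polynomial interpolation over a finite field.

In the model of~\cite{CS25}, a node sends nothing in the round in which it
crashes. Fischer and Gelles~\cite{FG26} allow it to send some of its messages,
so that the other nodes may disagree about what has been done.
Section~\ref{sec:mid}, which is not needed for Theorem~\ref{thm:main}, shows
that this setting also has a short proof.

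\begin{restatable}[Crashes in the middle of a round]{theorem}{ThmMid}
\label{thm:mid}
Theorem~\ref{thm:main} remains true if, in the round in which a node crashes,
the adversary chooses which of its messages are delivered.
\end{restatable}

\subsection{Technical Overview}
We keep the framework of~\cite{CS25}: values are stored in the network under a
Reed--Solomon code, and each layer is computed by repeated \emph{attempts}. In
an attempt, every node picks a part, reads the values on which it depends, and
writes the result back to the network.

The difference is in how the parts are picked. We spread the $m$ unfinished
parts evenly over \emph{all} $n$ identifiers, including those of crashed nodes.
Some parts may then be given to no live node at all, and we make no effort to
prevent this. What matters is that no part is given to more than $2n/m$ nodes.
The $n/c$ nodes that never crash must therefore complete at least $m/(2c)$
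different parts. Thus every attempt makes progress, however many nodes crash
during it, and there is no need for batches, for cases, or for charging
attempts to the budget of the adversary.

Two smaller ingredients of~\cite{CS25} also disappear. We do not classify the
layers or group them into epochs. We also do not need Lenzen's routing
theorem~\cite{Len13}, because the only routing that we perform has a pattern
that is known in advance.

\subsection{Additional Related Work}
Performing a set of tasks on crash-prone processors is the Write-All problem of
Kanellakis and Shvartsman~\cite{KS92} in shared memory, and the Do-All problem
of Dwork, Halpern, and Waarts~\cite{DHW98} in message passing. Our assignment
rule comes from this literature. Buss, Kanellakis, Ragde, and
Shvartsman~\cite{BKRS96} spread the remaining tasks evenly over the processor
identifiers when a processor can read the entire memory in one step. Georgiou,
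Russell, and Shvartsman~\cite{GRS04} give tight bounds on the work of balanced
assignments as a function of the number of crashes. We observe that the
\fclique provides the required common view in a single round, and that a count
of the survivors is all the analysis that Theorem~\ref{thm:main} needs.

Two papers following~\cite{CS25} simulate general \cliquefull algorithms under
crashes. Censor-Hillel, Fischer, Gelles, and Soto~\cite{CFGS25} use locally
decodable codes and two nested doubling processes. Fischer and
Gelles~\cite{FG26} reduce the simulation to Do-All, and show how to complete
$n$ tasks of $R$ rounds each in $O(R\log n)$ rounds. Their result could also
serve as the reassignment step in Theorem~\ref{thm:main}. Its proof maintains a
guess for the number of remaining tasks, and uses Chernoff bounds to obtain a
\emph{load balancing covering family} for each guess. Section~\ref{sec:mid}
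recovers this result with no guesses and no concentration bounds. There we
borrow two of their ideas: a node also vouches for tasks that it skipped, and
progress is measured by what all survivors know. We combine these with task
orders chosen by the probabilistic method, as in Anderson and
Woll~\cite{AW97} and Chlebus et al.~\cite{CGKS17}.

Storing data as shares of a Reed--Solomon codeword~\cite{RS60} is an instance
of Rabin's information dispersal~\cite{Rab89}. Routing a known pattern in two
hops by coloring the messages is due to Dolev, Lenzen, and
Peled~\cite{DLP12}, and the greedy version that we use is noted
in~\cite{Len13}.

\section{Preliminaries}
\label{sec:prelim}
We recall the setting of~\cite{CS25}. Throughout, $n\ge2$,
$[n]=\{0,\dots,n-1\}$, and the exponents $\delta,\varphi,\zeta,\xi,\mu$ are
non-negative.

\subsection{The Model}
\begin{definition}[\textbf{The $c$-\fclique model}]
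The nodes have the identifiers $[n]$, and local computation is free. In each
synchronous round, every node may send every node one symbol from the set
$\Sigma$ of $b\log n$-bit strings, where $b$ is a constant. As usual, an
identifier fits in a message, so $|\Sigma|\ge n$. Each node starts with at most
$sn$ input symbols, for a constant integer $s$, and it is known in advance
which node holds which input.

After some initial \emph{quiet rounds}, an adversary may crash nodes at any
time. A node neither sends nor receives in the round of its crash or later. At
least $n/c$ nodes never crash, and we call them the \emph{survivors}.
\end{definition}

\begin{definition}[\textbf{Decodability}]
An algorithm has \emph{decodability complexity} $R$ if the following holds when
it ends. If every node $u$ chooses an index $w_u\in[n]$, then within $R$ more
rounds, during which crashes may continue, every node $u$ either crashes or
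learns the output that belongs to node $w_u$.
\end{definition}

\subsection{Layered Circuits}
\begin{definition}[\textbf{Layered circuit, parallel partition}]
A \emph{layered circuit} of depth $D=n^\delta$ has layers of gates
$V_0,\dots,V_D$, with values in $\Sigma$. The layer $V_0$ has one gate for each
input. Every other gate is an arbitrary function of gates in the preceding
layer, to which it is joined by wires.

An \emph{$n^\varphi$-parallel partition} divides each $V_i$ into \emph{parts}
$P_{i,w}$, $w\in[n]$, so that $O(n^{1+\varphi})$ wires join $P_{i,w}$ to the
parts $P_{i\pm1,v}$ with $v\neq w$. The output that belongs to node $w$
consists of the values of $P_{D,w}$.
\end{definition}

\begin{definition}[\textbf{Locality}]
\label{def:locality}
The partition has \emph{computation locality} $n^\zeta$ and
\emph{communication locality} $n^\xi$ if every part is a union of $O(n^\zeta)$
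possibly overlapping \emph{pieces} of at most $n$ gates each, and for all
$i\geq1$ and $w$, only $O(n^\xi)$ pieces of the parts $P_{i-1,v}$ with $v\ne w$
have a wire into $P_{i,w}$.
\end{definition}

The circuit, its parts, and its pieces are known to all nodes.

\section{From Layered Circuits to $c$-\fclique Algorithms}
\label{sec:main}
This section contains the complete proof of the main theorem.

\ThmMain*

We store values as follows. Identify $\Sigma$ with the finite field of the same
size, and fix distinct elements $a_0,\dots,a_{n-1}\in\Sigma$.

\begin{definition}[\textbf{Blocks and shares}]
A \emph{block} is a list of at most $n$ gates. Use their values, padded with
zeros, as the coefficients of $\lceil c\rceil$ polynomials of degree less than
$\lceil n/c\rceil$. The \emph{share} of node $u$ consists of the
$\lceil c\rceil$ values of these polynomials at $a_u$. The block is
\emph{stored} if every node that has not crashed holds its share.
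\end{definition}

A share crosses a link in $\lceil c\rceil$ rounds. There are at least
$\lceil n/c\rceil$ survivors, so their shares determine the values of the block
by interpolation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i<D$, the blocks of $P_{i,w}$ are its pieces. The blocks of $P_{D,w}$ are
obtained by cutting it into $O(n^\mu)$ lists of at most $n$ gates. A part is
stored if its blocks are. In addition, we list $V_0$ part after part, and cut
this list into at most $sn$ consecutive \emph{input blocks}, all but the last
of length $n$.

The \emph{prerequisites} of $P_{0,w}$ are the input blocks that meet it. There
are $O(n^\zeta)$ of them, as $P_{0,w}$ is an interval of length
$O(n^{1+\zeta})$ in the list. For $i\ge1$, the prerequisites of $P_{i,w}$ are
the pieces that have a wire into it. By Definition~\ref{def:locality}, there
are $O(n^\zeta)$ of them in $P_{i-1,w}$ and $O(n^\xi)$ elsewhere. The values of
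a part are determined by those of its prerequisites.

\medskip\noindent\textbf{The algorithm:}
\begin{enumerate}
\item (\textbf{Quiet rounds})
Make each node the owner of at most $s$ input blocks. Every input has to travel
from its holder to the owner of its block, and fewer than $2sn$ other inputs
have the same holder or the same owner. We can therefore color the inputs
greedily, in advance, with colors from $[2sn]$, so that inputs with the same
holder or the same owner get different colors. Send each input of color $j$ by
way of node $j\bmod n$. In each of the two hops, the inputs on a link have
distinct colors that agree modulo $n$, so there are at most $2s$ of them. The
owners then send out the shares of their blocks. After
$4s+s\lceil c\rceil=O(1)$ rounds, all input blocks are stored.

\item (\textbf{Attempts})
Handle the layers $i=0,\dots,D$ in order. For layer $i$, repeat the following
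\emph{attempt} until every index in $[n]$ has been reported for this layer. We
describe it for a node $u$, and a message to all nodes also goes to $u$ itself.
  \begin{enumerate}[label=\roman*.]
  \item (\textbf{Pick}) Let $w_0<\dots<w_{m-1}$ be the indices not yet
  reported. Node $u$ picks $w=w_{u\bmod m}$ and announces its choice to all
  nodes.
  \item (\textbf{Read}) Every node sends $u$ its shares of the prerequisites of
  $P_{i,w}$.
  \item (\textbf{Write}) Node $u$ interpolates, evaluates $P_{i,w}$, and sends
  every node that node's shares of the blocks of $P_{i,w}$.
  \item (\textbf{Report}) In a single round, $u$ reports $w$ to all nodes.
  \end{enumerate}
In each step, a link carries the shares for at most one part: the one picked by
the receiver in step~(ii), and the one picked by the sender in step~(iii). We
give each step its worst-case number of rounds, so the nodes stay synchronized.
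An attempt then takes $O(c(n^\zeta+n^\xi))$ rounds, plus $O(cn^\mu)$ if $i=D$.
\end{enumerate}

\noindent\textbf{Correctness:}
Fix an execution, and assume inductively that the input blocks and the layers
before $i$ are stored. A node that reaches step~(iii) has received the shares
of all survivors, so it evaluates its part correctly. Hence only correct shares
are ever written, and repeated or interrupted writes do no harm. A node that
reaches step~(iv) has finished writing, so \emph{every reported part is
stored}.

A report reaches either all nodes that have not crashed or none of them. These
nodes therefore agree on the list $w_0,\dots,w_{m-1}$, and they leave layer $i$
together, with all of its parts stored.

\medskip\noindent\textbf{Complexity:}
Consider an attempt that starts with $m$ unreported indices, where
$1\le m\le n$. Each index is picked by at most $\lceil n/m\rceil\le 2n/m$
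nodes, and every survivor reports the index that it picked. So the number of
newly reported indices is at least
\[
\frac{n/c}{2n/m}=\frac{m}{2c}.
\]
After $t=\lceil 2c\ln n\rceil$ attempts, the number of unreported indices would
be at most $n(1-\frac1{2c})^t<ne^{-t/(2c)}\le1$. Thus a layer takes at most $t$
attempts. Since $\varphi+\eta=\max\{\zeta,\xi\}$, the total number of non-quiet
rounds is
\[
t\cdot O\bigl(c(D+1)(n^\zeta+n^\xi)+cn^\mu\bigr)
=O\bigl(c^2(n^{\delta+\varphi+\eta}+n^\mu)\log n\bigr).
\]
Finally, to obtain the output of node $w$, a node announces $w$ and reads the
blocks of $P_{D,w}$ as in step~(ii). All nodes can do this at the same time, in
$O(cn^\mu)=O(n^\mu)$ rounds.
\end{proof}

\section{Tolerating Crashes in the Middle of a Round}
\label{sec:mid}
If a crashing node may deliver its report to only some of the nodes, then there
is no common list from which to pick by rank. Instead, each node picks the
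first element of its own list, in an order provided by the following lemma.

\begin{lemma}
\label{lem:orders}
Let $r=\lceil 3c\rceil$. There are linear orders $\prec_{u,j}$ of $[n]$, for
$u\in[n]$ and $j\in[r]$, with the following property. For all
$S,W\subseteq[n]$ with $|S|\ge n/c$ and $W\neq\emptyset$, more than half of the
elements of $W$ are the first element of $W$ in some order $\prec_{u,j}$ with
$u\in S$.
\end{lemma}

\begin{proof}
Choose the orders uniformly and independently. If the property fails for $S$
and $W$, then some $X\subseteq W$ with $|X|\le|W|/2$ contains the first element
of $W$ in each of the $r|S|\ge3n$ orders with $u\in S$. For a fixed triple
$(S,W,X)$ this has probability at most $2^{-3n}$. There are at most
$2^n3^n<2^{3n}$ triples, so some choice of the orders has the property.
\end{proof}

\ThmMid*

\begin{proof}
Fix orders as in Lemma~\ref{lem:orders}; all nodes can find the same ones by
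exhaustive search. We change only how parts are picked and when a layer ends.
A layer now consists of exactly $\lceil\log_2 n\rceil$ \emph{phases} of $r$
attempts each. Node $u$ keeps a private list $U_u$, which is reset to $[n]$ at
the start of the layer. In attempt $j$ of a phase, $u$ picks the
$\prec_{u,j}$-first element of $U_u$, or the $\prec_{u,j}$-last element of
$[n]$ if $U_u$ is empty. A node that receives the report $w$ from $u$ in this
attempt deletes every $x\preceq_{u,j}w$ from its own list.

The proof that every reported part is stored does not depend on the picks or on
the manner of crashing, so it still applies. By induction on the attempts, only
indices of stored parts are deleted: when $u$ reports $w$, the part $P_{i,w}$
is stored, and every $x\prec_{u,j}w$ had already been deleted from $U_u$.

Let $S$ be the set of survivors, and let $W$ be the union of their lists at the
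start of a phase. Suppose that $W\ne\emptyset$. In attempt $j$, a survivor $u$
reports an element of $W$ or the last element of its order. Either way, all
survivors delete the $\prec_{u,j}$-first element of $W$. By
Lemma~\ref{lem:orders}, the phase removes more than half of $W$ from the union.
Hence the lists of the survivors are empty after $\lceil\log_2n\rceil$ phases,
and the whole layer is stored. A layer again takes $O(c\log n)$ attempts, so
all bounds are unchanged.
\end{proof}

\begin{remark}
This schedule uses only that a node completes the task that it picks, unless it
crashes first. It therefore completes any $n$ such tasks, of $R$ rounds each,
in $\lceil3c\rceil\lceil\log_2n\rceil(R+2)$ rounds. With $c=1/(1-\alpha)$, this
is the $O(R\log n)$ bound of~\cite[Theorem~1.1]{FG26} for $\alpha n$ crashes.
\end{remark}

\end{document}
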